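\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scheduler}[theorem]{Scheduler}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\eve}{\mathsf{eve}}
\newcommand{\nev}{\mathsf{nev}}
\newcommand{\T}{\mathcal{T}}

\title{When Serial Work Is Not Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Serial Parallel Decision Problem (SPDP), an online scheduler with $p$ processors must run each arriving task either serially or with a parallel implementation that costs more work. The scheduler is \defn{instantly-}, \defn{eventually-} or \defn{never-committing} according to when this choice becomes final. If processors far outnumber tasks, the optimal competitive ratios of the three models are $2$, $\phi\approx1.618$ and $3/2$ (Sheffield and Westover; Jeang and Podolskii). Sheffield and Westover conjectured that upper bounds from this regime remain valid for any number of processors. In that generality, no ratio below $2$ was known in any model.

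We disprove the conjecture, and we separate the three models in the general SPDP. We show that
(1) eventually-committing schedulers cannot beat the ratio $1.619>\phi$ as $p\to\infty$;
(2) there is a $1.78$-competitive eventually-committing scheduler for every $p$;
(3) there is a $1.61$-competitive never-committing scheduler for every $p$.
The last scheduler attains the optimal ratio $3/2$ when each parallel implementation costs at least six times the work of its serial counterpart.
\end{abstract}

\section{Introduction}

\subsection{Background}

A parallel implementation usually buys speed with extra work. A scheduler that shares $p$ processors among many tasks must therefore decide which tasks are worth parallelizing. Kuszmaul and Westover \cite{KW} modeled the online form of this decision as the \defn{Serial Parallel Decision Problem (SPDP)}. There are three versions of the problem.

\begin{enumerate}[label=\alph*)]
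\item An \defn{instantly-committing} scheduler fixes the implementation of a task when the task arrives.
\item An \defn{eventually-committing} scheduler fixes it when it first works on the task.
\item A \defn{never-committing} scheduler may discard its progress on a task and switch implementations.
\end{enumerate}

Most of what is known concerns the \defn{massively parallel regime}, where $p$ is much larger than the number of tasks. There a serial implementation takes time but consumes a negligible share of the machine. Kuszmaul and Westover proved lower bounds of $2$ and $\phi=(1+\sqrt5)/2$ on the competitive ratio in the first two models. Sheffield and Westover \cite{SW} proved upper bounds of $2$, $1.678$ and $3/2$, which separate the three models in this regime. Jeang and Podolskii \cite{JP} closed the remaining gaps with a $\phi$-competitive eventually-committing scheduler and a lower bound of $3/2$ for never-committing schedulers.

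For the general SPDP, the best upper bound in all three models has been $2$, from the instantly-committing scheduler of \cite{SW}. It was thus open whether delaying or cancelling decisions helps at all. Sheffield and Westover conjectured that every upper bound from the massively parallel regime carries over \cite[Section~6]{SW}. By \cite{JP}, this would make the three ratios $2$, $\phi$ and $3/2$ in general.

\subsection{This Work}

We show that the conjecture is false, but that the separation of the models does carry over. Let $r_\ins(p)$, $r_\eve(p)$ and $r_\nev(p)$ be the optimal deterministic competitive ratios with $p$ processors.

\begin{theorem}\label{thm:main}
For every $p$ we have $r_\nev(p)\le1.61$ and $r_\eve(p)\le1.78$. Moreover, $\liminf_{p\to\infty}r_\eve(p)\ge1.619$.
\end{theorem}

Since $r_\ins(p)\to2$ \cite{KW,SW}, it follows that for all sufficiently large $p$,
\[ r_\nev(p)<\phi<r_\eve(p)<r_\ins(p). \]
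In particular, no transformation from massively parallel schedulers to general schedulers preserves competitive ratios, which answers the third open question of \cite{SW} in its lossless form. Also, the conjecture of Kuszmaul and Westover that $\phi$ is tight, proved in \cite{JP} for the massively parallel regime, fails in the general SPDP. Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Massively parallel} & \multicolumn{2}{c|}{\textbf{General SPDP}}\\
\textbf{Model} & \textbf{(tight)} & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline
Instantly-committing & $2$ \cite{KW,SW} & $2$ \cite{KW} & $2$ \cite{SW}\\ \hline
Eventually-committing & $\phi$ \cite{KW,JP} & \textbf{1.619}* (was $\phi$) & \textbf{1.78}* (was $2$)\\ \hline
Never-committing & $3/2$ \cite{SW,JP} & $3/2$ \cite{JP} & \textbf{1.61}* (was $2$)\\ \hline
\end{tabular}
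\caption{Starred bounds are new. Lower bounds are for $p\to\infty$; upper bounds hold for all $p$.}
\label{tab}
\end{table}

The lower bound exploits the fact that a nearly $\phi$-competitive scheduler has to wait before it parallelizes a large task. In the massively parallel regime this wait is harmless. We fill it with $\Theta(p)$ small tasks, on which every online scheduler falls slightly behind some offline schedule. The ratio $\phi$ leaves no room for that loss.

Both upper bounds track the \emph{lag} of the scheduler: its unfinished work minus that of the optimal schedule. The lag can grow while processors are idle, or while they run a parallel implementation that the optimum avoids. We show that at such times a large lag forces many serial jobs to be running, and these slow its growth. The result is a differential inequality that keeps the lag below an explicit curve.

\subsection{Related Work}

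Our schedulers build on those of \cite{SW}. From there we take the rule of serializing a task once it can finish within a fixed multiple of the current optimum, and the rule of prioritizing tasks by serial finishing time. The eventually-committing scheduler is theirs with a different constant, and our contribution is its analysis for general $p$. The never-committing scheduler adds a locking step. Serial jobs are run by most remaining work, as in \cite{KW,SW}; this is the level algorithm of Muntz and Coffman \cite{MC}.

The lower bound uses two earlier constructions: the argument of \cite[Appendix~A]{SW} against schedulers that never wait, and the two-task argument for $\phi$ from \cite{KW}. The small tasks that connect them are new. For the broader literature on moldable and malleable jobs, see \cite[Section~1.3]{SW}.

\subsection{Open Questions}

We do not determine the exact ratio in either of the two flexible models.

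\begin{question}
Is $r_\nev(p)\le3/2$ for all $p$?
\end{question}

Theorem~\ref{thm:six} gives a positive answer unless some parallel implementations are nearly work-efficient. Appendix~\ref{app} shows that such tasks require a different rule for serializing.

\begin{question}
Where in $[1.619,1.78]$ does $\sup_p r_\eve(p)$ lie?
\end{question}

\section{Preliminaries}

\subsection{The Serial Parallel Decision Problem}

A \defn{task arrival process (TAP)} $\T$ is a finite list of tasks $\tau_i=(\sigma_i,\pi_i,t_i)$ with $t_i\ge0$ and $0<\sigma_i\le\pi_i\le p\sigma_i$. The task $\tau_i$ is revealed at time $t_i$. Its serial implementation needs $\sigma_i$ units of processor time, on at most one processor at once. Its parallel implementation needs $\pi_i$ units, on any number of processors. As in \cite{SW}, jobs may be preempted and processors may be time-shared. The objective is the time at which the last task finishes. Schedulers are deterministic, and we do not charge them for computation.

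\subsection{Notation}

We measure \defn{work} in units of $p$ processor time, so the machine performs at most one unit of work per unit of time. Write
\[ a_i=\sigma_i/p,\qquad w_i=\pi_i/p,\qquad d_i=t_i+\sigma_i . \]
Thus $a_i\le w_i$ are the serial and parallel work of $\tau_i$, and $d_i$ is its earliest serial finishing time.

Let $\T^t$ consist of the tasks with $t_i\le t$. Let $\opt(t)$ be an optimal offline schedule for $\T^t$, and let $\C^t$ be its completion time. Then $\C^t$ is nondecreasing, and $\opt(t)$ parallelizes every task with $d_i>\C^t$. Hence, if the tasks of a nonempty set $J$ arrive during $[s,t]$ and all have $d_i>\C^t$, then
\begin{equation}\label{eq:forced}
\sum_{i\in J}w_i\le \C^t-s .
\end{equation}
For an offline schedule $Y$, let $Q_Y(t)$ be the work that $Y$ has left at time $t$ on the tasks that have arrived.

In the upper bound proofs we scale time so that the optimal schedule $\opt$ for all of $\T$ finishes at time $1$. All tasks then arrive before time $1$. A task is \defn{short} if $d_i\le1$, and $\opt$ parallelizes all other tasks. The state of a scheduler at time $t$ means its state after all arrivals and decisions at $t$.

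\subsection{Serial Jobs and Lag}\label{sec:lag}

Both of our schedulers have a parameter $\rho$, and serialize $\tau_i$ at time $t$ only if $t+\sigma_i\le\rho\C^t$. Serial jobs have priority over all other work. If there are more than $p$ of them, the processors go to those with the most remaining work, and tied jobs share equally. Let $m(t)$ be the fraction of the processors that run serial jobs, and let $S(t)$ be the remaining work of the serial jobs.

\begin{lemma}[{cf.\ \cite[Section~6]{SW}}]\label{lem:serial}
If $m(t)<1$, then every serial job present at time $t$ has run at full speed since it was serialized. In particular, $S(t)\le m(t)\,(\rho\C^t-t)$.
\end{lemma}
\begin{proof}
If a job is ever slowed down, then at that moment at least $p$ other jobs have at least as much work left. The rule preserves this order, so those jobs stay present as long as the slowed job does. This contradicts $m(t)<1$. So each of the $pm(t)$ jobs is on course to finish by time $\rho\C^t$.
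\end{proof}

A scheduler is \defn{idle} at time $t$ if $m(t)<1$ and it has no unfinished tasks other than serial jobs. For each scheduler we will define a \defn{backlog} $B(t)$ that counts serial jobs by their remaining work. The \defn{lag} is $L(t)=B(t)-Q_\opt(t)$. Between its finitely many jumps, the lag satisfies $L'\le1-m$. At an idle time, Lemma~\ref{lem:serial} gives $L\le S\le m\cdot(\rho-t)$, and therefore
\begin{equation}\label{eq:idle}
L'(t)\le1-\frac{L(t)}{\rho-t}.
\end{equation}

Given $\theta\ge\rho-1$, define
\begin{equation}\label{eq:f}
f(t)=(\rho-t)\Bigl(1-\ln\frac{\rho-t}{\theta}\Bigr)\ \text{ for } t\le\rho-\theta,\qquad f(t)=\theta\ \text{ for } t\ge\rho-\theta .
\end{equation}
On $[0,1]$ this function is nondecreasing, concave and at most $\theta$. It satisfies $f'\ge1-f/(\rho-t)$, with equality for $t\le\rho-\theta$. So $L'\le f'$ at any idle time with $L>f$. By concavity, if $f(0)\ge0$ and $f(z)\ge z$, then $f(t)\ge\min(t,z)$ for all $t$.

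\begin{lemma}\label{lem:compare}
Let $g$ be nondecreasing, right-continuous and piecewise smooth on $[s,s']$. Suppose that $L\le g$ at time $s$ and at every upward jump of $L$, and that $L'\le g'$ at almost every time with $L>g$. Then $L\le g$ on $[s,s']$.
\end{lemma}
\begin{proof}
The function $L-g$ cannot become positive by a jump, and it does not increase while it is positive.
\end{proof}

\begin{lemma}\label{lem:finish}
Suppose that $L(1)\le\theta$, and that after time $1$ the backlog does not jump upward and decreases at rate $1$ whenever the scheduler is not idle. Then the scheduler finishes by time $1+\theta$.
\end{lemma}
\begin{proof}
We have $B(1)=L(1)\le\theta$. So by time $1+\theta$ the scheduler either finishes or is idle at some time $t\ge1$. In the second case, Lemma~\ref{lem:serial} shows that the remaining jobs finish by time $\rho\le1+\theta$.
\end{proof}

\section{A Lower Bound of $1.619$ for Eventually-Committing Schedulers}

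In this section we show that the $\phi$-competitive guarantee of \cite{JP} cannot be extended to the general SPDP.

\begin{theorem}\label{thm:lower}
Fix $r<1.619$. For all sufficiently large $p$, no eventually-committing scheduler is $r$-competitive.
\end{theorem}
\begin{proof}
Put $\rho=1.619$ and $\theta=0.619$, so that $\rho^2=2.621161$ and $\rho^3<4.2437$. Suppose that $\alg$ is $r$-competitive. All $o(1)$ terms refer to $p\to\infty$ and are uniform in $\alg$. It suffices to find a TAP on which $\alg$ has ratio at least $\rho-o(1)$. Setting aside one or two processors delays our offline schedules by only $o(1)$. Call a task \defn{plain} if $\sigma_i=\pi_i$; such a task costs the same work in both implementations.

Let $\mu=4/145$, which solves $4.5(0.06-\mu)=0.15(1-\mu)$. The TAP begins as follows.
\begin{itemize}
\item At time $0$, a task $\tau_1$ arrives with $\sigma_1=\rho$ and $w_1=1$.
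\item At time $0.09$, a \defn{batch} of $\lfloor0.06p\rfloor$ tasks arrives, each with $\sigma_i=0.9$ and $\pi_i=4.5$.
\item If $\alg$ starts fewer than $0.008p$ batch tasks serially before time $0.24$, then a \defn{stream} of tasks arrives during $[0.24,0.95]$. These have $\sigma_i=1.14-t_i$ and $\pi_i=5\sigma_i$. They are spaced so that their total parallel work up to time $t$ is $(1-\mu)(t-0.24)+o(1)$.
\end{itemize}
We call the batch and stream tasks \defn{small}. There are fewer than $0.9p$ of them. Let $T$ be the first multiple of $1/p$ by which $\alg$ has started $\tau_1$. Small tasks due at time $T$ or later are not released.

\begin{claim}\label{clm:window}
$\alg$ runs $\tau_1$ in parallel. We have $T<0.95$, and $T<0.71$ if there is no stream.
\end{claim}
\begin{proof}
An offline schedule can run each small task serially on arrival and give the other processors to $\tau_1$. This shows that $\C^t\le U(t)+o(1)$ for $t<T$, where
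\[
U(t)=\begin{cases}
1&\text{before the batch arrives,}\\
1.054&\text{after the batch arrives, if no stream has begun,}\\
\max\{1.14,\ 1.054+(t-0.24)/5\}&\text{once the stream has begun.}
\end{cases}
\]
In each case $\rho U(t)\le\rho+t$. So if $\alg$ starts $\tau_1$ serially at time $t$, its ratio on $\T^t$ is at least $\rho-o(1)$.

If $\alg$ has not started $\tau_1$ by time $t$, then it finishes $\T^t$ no earlier than $t+1$. This exceeds $\rho U(t)$ by a constant at $t=0.94$, and already at $t=0.707$ if there is no stream.
\end{proof}

Let $b$ be the least work that $\alg$ must still spend on small tasks at time $T$. That is, a started task counts with its remaining work and an unstarted task counts with $a_i$. The next claim adapts \cite[Appendix~A]{SW}.

\begin{claim}\label{clm:wait}
$T\ge3/8$.
\end{claim}
\begin{proof}
Suppose that $T<3/8$. The small tasks released so far have total parallel work below $0.41$, so $b<0.41$. At time $T$, release $\tau_2$ with
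\[ \sigma_2=\rho^2-T,\qquad w_2=\rho-T-b . \]
Let $t_0=T+\rho\theta^2$, so that $T+0.62<t_0<1$. During $[t_0,\rho^2]$, release a plain task of work $1/p$ at every multiple of $1/p$.

Consider two offline schedules for $\T^t$, where $t\ge T$. The first serializes $\tau_1$ and copies $\alg$ on the small tasks until time $T$. It then finishes the small tasks using work $b$, with the serial ones done by time $T+0.9<\rho$, and runs everything else in parallel on the other processors. It finishes by $\rho+\max(0,t-t_0)+o(1)$. The second serializes $\tau_1$ and $\tau_2$ and parallelizes everything else. It clears the small tasks before $t_0$, so it finishes by $\rho^2+o(1)$. Thus
\[ \C^t\le\min\{\rho+\max(0,t-t_0),\ \rho^2\}+o(1). \]

If $t-T\le\rho^2\theta$, then $\rho(t-t_0)\le t-T$, by the choice of $t_0$. If $t-T\ge\rho^2\theta$, then $\rho^2+(t-T)\ge\rho^3$. In both cases $t+\sigma_2=\rho^2+(t-T)\ge\rho\C^t-o(1)$. So $\alg$ cannot start $\tau_2$ serially at any time. Its completion time is therefore at least
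\[ T+1+b+w_2+(\rho^2-t_0)-o(1)=1+\rho+\rho^2-\rho\theta^2-T-o(1)>4.2448-o(1). \]
This exceeds $\rho^3$, while the optimum is at most $\rho^2+o(1)$, a contradiction.
\end{proof}

We now show that the wait has a cost.

\begin{claim}\label{clm:behind}
There is an offline schedule for the small tasks that has work $q\le\min(0.03,\ b-0.0022)$ left at time $T$, and whose serial jobs finish by time $0.99$.
\end{claim}
\begin{proof}
Suppose first that there is no stream. Since $T>0.24$, $\alg$ started at least $0.008p$ batch tasks serially. None of these can finish before time $0.99$. By Claim~\ref{clm:window}, $b\ge0.008\cdot0.28=0.00224$. Running the whole batch in parallel finishes it by time $0.36<T$, so $q=0$.

Now suppose that there is a stream. The offline schedule runs $\lfloor\mu p\rfloor$ batch tasks serially from time $0.09$, and runs all other small tasks in parallel on the remaining processors. By the choice of $\mu$, it clears the rest of the batch at time $0.24+o(1)$ and then keeps pace with the stream. So by time $T$ it has performed $T-0.09-o(1)$ work, it has $o(1)$ parallel work left, and $q\le\mu+o(1)<0.03$.

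To compare this schedule with $\alg$, we put a price on processor time. Let
\[ \lambda=\frac{1.14-T}{4.74-T},\qquad\text{so that}\qquad 0<\lambda<\tfrac15\quad\text{and}\quad0.9-(1-\lambda)(T-0.24)=4.5\lambda . \]
The \emph{cost} of a small task in a schedule is the processor time it still needs at time $T$ (which is $\sigma_i$ if it is unstarted), plus $\lambda$ times the processor time it has received. A task started serially at time $s$ costs at least $\sigma_i-(1-\lambda)(T-s)$. This gives the following bounds.
\begin{itemize}
\item A task started in parallel costs at least $\lambda\pi_i$. So does an unstarted task, since $\sigma_i=\pi_i/5$.
\item A stream task started serially costs at least $\lambda\pi_i$. Indeed, $\sigma_i-(1-\lambda)(T-t_i)-\lambda\pi_i$ vanishes at $t_i=0.24$, and has slope $4\lambda$ as a function of $t_i$.
\item A batch task started serially at time $0.24$ or later costs at least $\lambda\pi_i$.
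\item A batch task started serially before time $0.24$ costs at least $\lambda\pi_i-0.15(1-\lambda)$. Equality holds for the serial tasks of the offline schedule.
\end{itemize}
Let $W$ be the total parallel work of the small tasks. Summing the costs and dividing by $p$ gives
\begin{align*}
b+\lambda(T-0.09)&\ge\lambda W-0.15(1-\lambda)\cdot0.008,\\
q+\lambda(T-0.09)&\le\lambda W-0.15(1-\lambda)\cdot\mu+o(1).
\end{align*}
Hence $b-q\ge0.15\cdot0.8\cdot(\mu-0.008)-o(1)>0.0023$.
\end{proof}

To finish, release at time $T$ a plain task of work $\rho-T-q$. An offline schedule can serialize $\tau_1$, treat the small tasks as in Claim~\ref{clm:behind}, and give all spare processors to the plain task. It finishes by time $\rho+o(1)$. On the other hand, $\alg$ finishes no earlier than
\[ T+1+b+(\rho-T-q)-o(1)\ge2.6212-o(1). \]
Since $2.6212>\rho^2$, this is a contradiction.
\end{proof}

\begin{remark}
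The construction uses $\Theta(p)$ tasks, so it is consistent with \cite{JP}. We have not optimized its constants.
\end{remark}

\section{A $1.78$-Competitive Eventually-Committing Scheduler}

In this section $\rho=1.78$ and $\theta=0.78$. A task is \defn{undecided} from its arrival until it is either serialized or \defn{locked}. Locking a task commits it to its parallel implementation. We call the following scheduler $\eve$.

\begin{scheduler}\label{alg:eve}
At time $t$:
\begin{itemize}
\item Serialize every undecided task with $t+\sigma_i\le\rho\C^t$.
\item If no unfinished task is locked, lock the undecided task with the largest $d_i$, if there is one. Break ties by index.
\item Give all processors not used by serial jobs to the locked task.
\end{itemize}
\end{scheduler}

\begin{theorem}\label{thm:eve}
For every $p$, $\eve$ is a $1.78$-competitive eventually-committing scheduler.
\end{theorem}
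\begin{proof}
We use induction on the number of tasks. Fix $\T$, with optimal completion time $1$. Let $B(t)$ be the work that $\eve$ has left on $\T^t$, where each task counts with the implementation that $\eve$ eventually chooses for it. This backlog decreases at rate $1$ whenever $\eve$ is not idle.

Call a task \defn{fake} if it is short and $\eve$ eventually locks it. On every other task, $\eve$ spends at most as much work as $\opt$ does. So the lag jumps upward only when a fake task arrives. A fake task is not serialized on arrival, so it satisfies
\begin{equation}\label{eq:fake}
w_i\le\C^{t_i}<d_i/\rho\le1/\rho ,
\end{equation}
where the first inequality comes from \eqref{eq:forced}.

\begin{claim}\label{clm:work}
Let $s\le t$. Suppose that $\eve$ is never idle in $[s,t)$, and that every task locked at time $s$ or later has $d_i>\C^t$. Let $e$ be the work left at time $s$ on tasks locked before $s$. Then $B(t)\le e+\C^t-(t-s)$.
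\end{claim}
\begin{proof}
After time $s$, $\eve$ performs $(t-s)+B(t)$ work on $\T^t$. Apart from the amount $e$, this work goes to tasks that $\eve$ serializes or that $\opt(t)$ parallelizes. On such tasks $\eve$ spends no more than $\opt(t)$, whose total work is at most $\C^t$.
\end{proof}

\begin{claim}\label{clm:small}
Suppose that fake tasks exist, and let $z$ be the last time at which one arrives. Then $B(t)\le0.74$ for some $t\in[z,1)$.
\end{claim}
\begin{proof}
Let $\tau_k$ be the last fake task to be locked, and let $v$ be the time when this happens. Then $t_k\le z\le v$, and $\eve$ is never idle in $[t_k,v]$. Every task locked at time $t_k$ or later has $d_i\ge d_k$: up to time $v$ this follows from the priority rule, and tasks locked later are not short. Since $\tau_k$ is never serialized,
\begin{equation}\label{eq:inel}
\rho\C^t<t+\sigma_k=d_k+(t-t_k)\qquad\text{for all }t\in[t_k,v].
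\end{equation}
By \eqref{eq:fake} we have $\C^z<1/\rho<0.57$. If some task was locked before $t_k$ and is unfinished at $t_k$, call it $\tau_j$, and let $e$ be its remaining work at that time.

\paragraph{Case 1: $d_k\le1/\rho$.}
Since $\C^z<1$, the TAP $\T^z$ has fewer tasks than $\T$. By induction, $\eve$ finishes $\T^z$ by time $\rho\C^z$. In that run $\C^t$ is constant after time $z$, so every task that is undecided at $z$ gets locked. Hence the work left at time $z$ in that run is at least $B(z)$. By \eqref{eq:inel}, $B(z)\le\rho\C^z-z<\sigma_k\le1/\rho$.

\paragraph{Case 2: $d_k>1/\rho$, and $\tau_j$ does not exist or has $d_j>1/\rho$.}
If $\tau_j$ does not exist, Claim~\ref{clm:work} on $[t_k,z]$ gives $B(z)\le\C^z$. Otherwise, apply the claim on $[t_j,z]$. This is allowed because $\eve$ is never idle there, and every task locked from $t_j$ on has $d_i\ge\min(d_j,d_k)>\C^z$. The locked work left over at time $t_j$ is completed before $\tau_j$ is locked, so it is at most $z-t_j$. Again $B(z)\le\C^z<1/\rho$.

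\paragraph{Case 3: $d_k>1/\rho$ and $d_j\le1/\rho$.}
Now $\tau_j$ is fake, so $e\le1/\rho^2$ by \eqref{eq:fake}. Suppose first that $\C^v<d_k$. Then some task arrives after $v$, so $v<1$. Put $y=v-t_k$. We have $y\ge e$, because $\tau_j$ finishes before $\tau_k$ is locked. Claim~\ref{clm:work} on $[t_k,v]$ and \eqref{eq:inel} give
\[ B(v)\le e+\frac{1+y}{\rho}-y\le\frac{1+e}{\rho}\le\frac1\rho+\frac1{\rho^3}<0.74 . \]
Otherwise, let $u\in(z,v]$ be the first time with $\C^u\ge d_k$. A task arrives at $u$, so $u<1$. By \eqref{eq:inel}, $u-t_k>(\rho-1)d_k$. For $t$ slightly smaller than $u$, Claim~\ref{clm:work} on $[t_k,t]$ gives
\[ B(t)\le e+d_k-(\rho-1)d_k\le1/\rho^2+2-\rho<0.74 .\qedhere \]
\end{proof}

Let $f$ be as in \eqref{eq:f}. We have $f(0)>0$ and $f(0.74)=1.04\,(1-\ln\frac43)>0.74$, so $f(t)\ge\min(t,0.74)$.

Start from the time given by Claim~\ref{clm:small}, or from time $0$ if there are no fake tasks. The lag is then at most $0.74$, and it has no further upward jumps. It does not increase until $\eve$ is first idle, say at time $u$. If there is no such time $u\le1$, then $L(1)\le0.74$.

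Otherwise, at time $u$ each unfinished task counts for at most $a_i$ in the backlog. So $L(u)$ is at most the work done so far by $\opt$, which is at most $u$. Hence $L(u)\le\min(u,0.74)\le f(u)$. From then on, $L'\le0$ at non-idle times and \eqref{eq:idle} holds at idle times. Lemma~\ref{lem:compare} gives $L(1)\le f(1)=\theta$. In both cases Lemma~\ref{lem:finish} completes the proof.
\end{proof}

\section{A $1.61$-Competitive Never-Committing Scheduler}

In this section $\rho=3/2$ and $\theta=0.61$. Tasks are again undecided, serial or locked, but now an undecided task may run in parallel on a trial basis. When such a task is serialized, we normally restart it with its serial implementation. If its parallel implementation needs at most $\sigma_i$ further processor time, we instead treat that remainder as the serial job. We call the following scheduler $\nev$.

\begin{scheduler}\label{alg:nev}
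At time $t$:
\begin{itemize}
\item Serialize every undecided task with $t+\sigma_i\le\frac32\C^t$.
\item If some undecided task has $t-t_i\ge\frac12\C^t$, lock \emph{all} undecided tasks.
\item Give all processors not used by serial jobs to a locked task. If there is none, give them to the parallel implementation of the undecided task with the largest $d_i$.
\end{itemize}
\end{scheduler}

Since $\C^t$ is nondecreasing, undecided tasks always have $t-t_i\le\frac12\C^t$. Consequently, every task that is still undecided after the first step has $d_i>\C^t$.

We will compare $\nev$ with several offline schedules. Let $Y=\opt(T)$ for some $T$, and let $t\le T$. The backlog $B_Y(t)$ counts serial and locked tasks by their remaining work. An undecided task with remaining parallel work $x_i$ counts as $x_i$ if $d_i>\C^T$, and as $\min(a_i,x_i)$ otherwise. Put $L_Y=B_Y-Q_Y$. The backlog $B$ and lag $L$ of Section~\ref{sec:lag} are those for $Y=\opt$.

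An arriving task adds no more to $B_Y$ than to $Q_Y$, and serializing a task does not increase $B_Y$. So $L_Y$ jumps upward only when tasks are locked. Between jumps, $B_Y$ decreases at rate at least $m$. It decreases at rate $1$ if there is a locked task or an undecided task with $d_i>\C^T$.

\begin{lemma}\label{lem:busy}
Let $s\le t$ and $Y=\opt(t)$. Suppose that a task arrives at time $s$, that $L_Y(s)\le s$, and that at every time in $[s,t)$ some undecided task has $d_i>\C^t$. Then $B_Y(t)\le\C^t-(t-s)$.
\end{lemma}
\begin{proof}
No tasks are locked during $[s,t)$. Locking at time $t$ does not change $B_Y$, since the tasks involved have $d_i>\C^t$. The quantity $Q_Y(s)$, plus the work that $Y$ spends on later arrivals, is at most $\C^t-s$. So $B_Y(s)$, plus all later additions to $B_Y$, is at most $s+(\C^t-s)$. Meanwhile $B_Y$ decreases at rate $1$.
\end{proof}

\begin{lemma}\label{lem:lock}
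If $\nev$ locks tasks at time $t$, then its total remaining work is at most $\frac12\C^t$, and $\frac12\C^t\le t$. Moreover, $L_Y(t)\le t$ for all $Y=\opt(T)$ and all $t\le T$.
\end{lemma}
\begin{proof}
We use induction over the locking times. We have $L_Y(0)\le0$ and $L_Y'\le1$, so the second statement can first fail only at a locking time $t$. Let $\tau_i$ be the task that triggers the lock. Then $t-t_i=\frac12\C^t$ and $d_i>\C^t$. Lemma~\ref{lem:busy} with $s=t_i$ bounds the remaining work by $\C^t-(t-t_i)=\frac12\C^t\le t$. This also bounds $L_Y(t)$ for every $Y$.
\end{proof}

Call a time \defn{wasteful} if $m<1$ and the spare processors are running a short undecided task. At times that are neither wasteful nor idle, $L'\le0$. The next lemma is the counterpart of \eqref{eq:idle} for wasteful times.

\begin{lemma}\label{lem:waste}
If $t$ is wasteful and $L(t)>1/3$, then there is a number $H$ with
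\[ 0<H\le\min\{1,\ 3-3L(t)-t\}\qquad\text{and}\qquad m(t)\ge\frac{2L(t)-2/3}{H}. \]
\end{lemma}
\begin{proof}
At time $t$ there are no locked tasks, and every undecided task has $\C^t<d_i\le1$. Let $[s,t]$ be the longest interval ending at $t$ throughout which some undecided task has $d_i>\C^t$. Let $J$ be the set of tasks with $\C^t<d_i\le1$ that are undecided at some time in $[s,t]$.

The tasks of $J$ arrive at time $s$ or later. None is serialized on arrival, so each has $\C^{t_i}<2/3$. Applying \eqref{eq:forced} at the last arrival time in $J$ gives $\sum_{i\in J}w_i\le2/3-s$.

Let $W$ be the work that $\nev$ has spent on tasks of $J$ while they were undecided. During $[s,t]$ no tasks are locked and $\nev$ is never idle. The lag therefore grows only at wasteful times, and then at a rate of at most $1-m$, which is the rate at which a task of $J$ is being run. By Lemma~\ref{lem:lock}, $L(t)\le s+W$. The undecided tasks at time $t$ all lie in $J$, so their remaining work is at most
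\[ 2/3-s-W\le2/3-L(t). \]
Put $H=\frac32\C^t-t$. By Lemma~\ref{lem:serial},
\[ L(t)\le B(t)\le m(t)H+2/3-L(t). \]
This gives $H>0$ and the bound on $m(t)$.

Any task $\tau_i$ that is undecided at time $t$ satisfies $H<\sigma_i\le1-t_i\le1-s$. In particular $H\le1$. Finally, Lemmas~\ref{lem:busy} and~\ref{lem:lock} give
\[ L(t)\le B(t)\le B_{\opt(t)}(t)\le\C^t+s-t\le\tfrac23(H+t)+(1-H)-t , \]
which rearranges to $H\le3-3L(t)-t$.
\end{proof}

\begin{theorem}\label{thm:nev}
For every $p$, $\nev$ is a $1.61$-competitive never-committing scheduler.
\end{theorem}
\begin{proof}
Let $f$ be as in \eqref{eq:f}. Then $f(0)>0$, $f(\frac12)>\frac12$ and $f(0.65)>0.567$. Define
\[
g(t)=\begin{cases}
t&\text{if }0\le t\le\frac13,\\
t-\frac56(t-\frac13)^2&\text{if }\frac13\le t<0.65,\\
f(t)&\text{if }0.65\le t\le1 .
\end{cases}
\]
The middle piece tends to a value below $0.567$ as $t\to0.65$, so $g$ is nondecreasing.

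\begin{claim}\label{clm:barrier}
We have $g\le f$. Also, $L'\le g'$ at almost every time $t\le1$ with $L(t)>g(t)$.
\end{claim}
\begin{proof}
On $[0,\frac13]$ we have $g'=1\ge L'$. At later times it suffices to consider idle and wasteful times, and to show that $m\ge1-g'$.

Suppose that $\frac13<t<0.65$. Put $x=t-\frac13<0.32$, so that $1-g'=\frac53x$. We have
\begin{equation}\label{eq:gidle}
g-\tfrac53x\,(\tfrac32-t)=\tfrac13-\tfrac{17}{18}x+\tfrac56x^2>0 .
\end{equation}
So at an idle time $m\ge g/(\frac32-t)\ge\frac53x$. At a wasteful time, note that $2g-\frac23=\frac53x\,(\frac65-x)$. By Lemma~\ref{lem:waste}, it is enough to check that $H+x\le\frac65$. For $x\le\frac15$ this follows from $H\le1$. For $x\ge\frac15$ we have
\[ H+x\le3-3g-t+x=\tfrac53-3x+\tfrac52x^2\le\tfrac76 , \]
since this quadratic equals $\frac76$ at $x=\frac15$ and decreases until $x=\frac35$.

Now suppose that $t\ge0.65$, so $g=f\in[0.567,0.61]$. It is enough to show that $m\ge f/(\frac32-t)$. At idle times this follows from Lemma~\ref{lem:serial}. At wasteful times it follows from Lemma~\ref{lem:waste}, because
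\[ (2f-\tfrac23)(\tfrac32-t)-f\cdot(3-3f-t)=3f^2-1+t\,(\tfrac23-f)\ge3f^2-1+0.65\,(\tfrac23-f)>0 . \]
The last expression is increasing in $f$ on this range, and exceeds $0.02$ at $f=0.567$.

It remains to show that $g\le f$ on $[0,0.65)$. There $g'\ge1-g/(\frac32-t)$, by \eqref{eq:gidle}, while $f'=1-f/(\frac32-t)$. So $(f-g)/(\frac32-t)$ is nonincreasing on this interval, and it is positive near the right endpoint.
\end{proof}

A lock at a time with $\C^t\le\frac23$ leaves $L(t)\le\min(t,\frac13)\le g(t)$, by Lemma~\ref{lem:lock}. So Lemma~\ref{lem:compare} shows that $L\le g\le f$ on $[0,1]$ until the first lock with $\C^t>\frac23$, if there is one.

After such a lock no time is wasteful, since no task remains undecided and every later short task is serialized on arrival. This lock and all later ones leave $L(t)\le\min(t,\frac12)\le f(t)$. By \eqref{eq:idle} and Lemma~\ref{lem:compare}, the bound $L\le f$ persists. In either case $L(1)\le0.61$.

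From time $1$ on we have $\C^t=1$, so no undecided task is short. Locks then leave $B$ unchanged, and no time is wasteful. Lemma~\ref{lem:finish} completes the proof.
\end{proof}

The loss over $3/2$ comes entirely from parallel implementations that are nearly work-efficient.

\begin{theorem}\label{thm:six}
For every $p$, $\nev$ is $3/2$-competitive on TAPs in which $\pi_i\ge6\sigma_i$ for all $i$.
\end{theorem}
\begin{proof}
Let $J$ be the set of short tasks that are not serialized on arrival. For $k\ge1$, the tasks of $J$ with $(2/3)^k<d_i\le(2/3)^{k-1}$ all have $\C^{t_i}<(2/3)^k$. By \eqref{eq:forced}, their total parallel work is at most $(2/3)^k$. Summing over $k$ gives $\sum_{i\in J}a_i\le\frac16\sum_{i\in J}w_i\le\frac13$.

Let $t\le1$ be idle or wasteful. Then every unfinished task counts for at most $a_i$ in $B(t)$. We bound the contribution of each task to $L(t)$.
\begin{itemize}
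\item A task that $\opt$ parallelizes contributes at most $a_i/w_i\le\frac16$ times the work that $\opt$ has done on it. Together these tasks contribute at most $\frac16$.
\item A task outside $J$ that $\opt$ serializes contributes at most $0$. Indeed, it was serialized on arrival, and by Lemma~\ref{lem:serial} it has finished or has run at full speed ever since.
\item The remaining tasks lie in $J$, and contribute at most $\frac13$ in total.
\end{itemize}
So $L\le\frac12$ at idle and wasteful times. The same bound holds after each lock, by Lemma~\ref{lem:lock}, and $L'\le0$ at all other times. Hence $L(1)\le\frac12$, and Lemma~\ref{lem:finish} applies with $\theta=\frac12$.
\end{proof}

\begin{remark}
The ratio in Theorem~\ref{thm:six} is optimal as $p\to\infty$. For each $\varepsilon>0$, the lower bound of $3/2-\varepsilon$ in \cite{JP} uses tasks whose number and running times can be chosen independently of $p$, and such tasks satisfy $\pi_i\ge6\sigma_i$ once $p$ is large.
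\end{remark}

Theorems~\ref{thm:lower}, \ref{thm:eve} and~\ref{thm:nev} together prove Theorem~\ref{thm:main}.

\appendix

\section{A Barrier Against Eager Serialization}\label{app}

The serialization rule shared by $\nev$ and the never-committing scheduler of \cite{SW} cannot reach the ratio $3/2$ in the general SPDP.

\begin{proposition}
Suppose that a scheduler serializes on arrival every task with $d_i\le\frac32\C^{t_i}$, and never cancels a serial job. Then its competitive ratio is at least $1+\frac{3}{2e}-o(1)$ as $p\to\infty$, where $1+\frac{3}{2e}>1.55$.
\end{proposition}
\begin{proof}
At time $0$, release a task with $\sigma_1=1$ and $\pi_1=p$, so that $\C^t\ge1$ for all $t$. Let $u=\frac32(1-1/e)<1$. During $[0,u]$, release tasks with $\sigma_i=\pi_i=\frac32-t_i$, spaced so that work arrives at rate $1$. The scheduler serializes all of them, and their number is
\[ (1+o(1))\,p\int_0^u\frac{dt}{3/2-t}=(1+o(1))\,p . \]
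At time $u$ each of them still needs at least $\frac32-u=\frac{3}{2e}$ processor time. Now release a task with $a_i=w_i=1-u$. The scheduler finishes no earlier than $1+\frac{3}{2e}-o(1)$. An offline schedule that serializes only the first task finishes by time $1+o(1)$.
\end{proof}

\end{document}
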